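\documentclass[11pt,letterpaper]{amsart}
\usepackage{geometry}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title[Simple geodesics]{Simple geodesics and the Birman-Series theorem on infinite Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the hyperbolic surfaces on which the simple complete geodesics have zero Liouville measure. On an arbitrary surface, almost every geodesic has finitely many self-intersections exactly when the diagonal Poincar\'e series is integrable along it. This decides when McShane's identity holds on a surface of infinite type. We then show that the simple geodesics have measure zero whenever the area of the ball of radius $r$ is $O(r^4)$, and we construct a surface with area growth $O(r^4\log^{12}r)$ on which they have positive measure. The main tool is a Dirichlet energy estimate for the part of the Green's function that comes from non-minimizing geodesics.
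\end{abstract}

\maketitle

\section{Introduction}

Let $X=\HH/\Gamma$ be a complete hyperbolic surface, where $\Gamma$ is a torsion-free Fuchsian group. A complete geodesic on $X$ is {\it simple} if it has no transverse self-intersections. Answering a question of J\o rgensen \cite{Jorgensen}, Birman and Series \cite{BirmanSeries} proved that when $X$ has finite area the simple geodesics cover a nowhere dense set of Hausdorff dimension one. In particular, they have zero Liouville measure, and a null set statement of this kind is the analytic input in the identities of McShane \cite{McShane} and Mirzakhani \cite{Mirzakhani}. The theorem was made quantitative by Buser and Parlier \cite{BuserParlier1,BuserParlier2}, and it was extended to geodesics with few self-intersections by Lenzhen and Souto \cite{LenzhenSouto} and Sapir \cite{Sapir}. Lalley \cite{Lalley} described the statistics of the self-intersections of a typical geodesic. All these results concern surfaces of finite type.

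It is natural to ask for which surfaces of infinite type the simple geodesics still have measure zero. Two extreme cases follow from classical facts. If $X$ has no Green's function ($X\in O_G$), then almost every geodesic is dense by the Hopf-Tsuji-Sullivan theorem (see \cite{Tsuji,Sullivan,Nicholls}), and so it is not simple. If a Dirichlet polygon of $\Gamma$ meets the circle at infinity in a set of positive length (see Pommerenke \cite{Pommerenke} for such groups), then the geodesics joining two points of this set are simple and have positive measure. In the second case the area of $X$ grows exponentially. To our knowledge, no criterion was known for the surfaces between these extremes.

We solve this problem for all hyperbolic surfaces. We give a test which decides whether a typical geodesic has finitely many self-intersections, use it to characterize the surfaces that satisfy McShane's identity, and find the critical exponent of area growth.

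Let $d$ be the hyperbolic distance and define
$$
k(z,w)=\cosh^{-2}\frac{d(z,w)}{2},\qquad P(z)=\sum_{\gamma\in\Gamma\setminus\{1\}}k(z,\gamma z).
$$
The function $P$ descends to $X$, where it is a sum over the geodesic loops based at a point. It is identically infinite if $X\in O_G$ and finite otherwise. We prove (see Theorems \ref{thm:conv} and \ref{thm:div})

\begin{thm}
\label{thm:A}
Let $X$ be a complete hyperbolic surface. For almost every complete geodesic $\ell$ on $X$, the number of self-intersections of $\ell$ is finite if and only if
$$
\int_\ell P\,ds<\infty .
$$
\end{thm}

This gives the following characterization (see Theorem \ref{thm:equiv}).

\begin{thm}
The simple complete geodesics of $X$ have zero Liouville measure if and only if the integral of $P$ diverges along almost every geodesic ray, or equivalently along almost every Brownian path.
\end{thm}

The same test applies to the geodesics which start at a cusp, and we obtain (see Corollary \ref{cor:mcshane})

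\begin{thm}
Let $p$ be a cusp of $X$. McShane's identity holds at $p$ if and only if the integral of $P$ diverges along almost every geodesic ray. In particular, it holds at all cusps of $X$ or at none.
\end{thm}

Denote by $V(r)$ the area of the ball of radius $r$ about a fixed point of $X$. Quadratic growth of $V$ implies $X\in O_G$. For simple geodesics the critical exponent is four instead of two (see Theorems \ref{thm:growth} and \ref{thm:example}).

\begin{thm}
If
$$
\int_1^\infty\frac{r^3}{V(r)}\,dr=\infty ,
$$
then almost every geodesic of $X$ has infinitely many self-intersections. On the other hand, there is a surface $X$ with $V(r)=O(r^4\log^{12}r)$ whose simple geodesics have positive Liouville measure.
\end{thm}

The surface in the above theorem has no funnels or half-planes, since its growth is polynomial. Nevertheless its simple geodesics cover a set of positive area, and McShane's identity fails at each of its cusps. We do not claim that the power of the logarithm is optimal.

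The exponent four is familiar from the intersections of random walks (see Lawler \cite{Lawler}, and Lyons, Peres and Schramm \cite{LPS} for general Markov chains). It also occurs in the work of Faraji and Grigor'yan \cite{FG}, who showed that the growth $O(r^4/\log r)$ forces the iterated Green kernel of a manifold to diverge (see also Grigor'yan, Pessoa and Setti \cite{GPS}).

The harder half of Theorem \ref{thm:A} is proved by a second moment estimate for shadows, a method used in \cite{Sullivan} and \cite{LPS}. The difficulty is that loops which overlap along a geodesic are strongly correlated, and $X$ has no homogeneity to control the overlaps. We remove from the Green's function the contribution of the shortest geodesic, and observe that the remainder is a potential whose energy is at most a multiple of $P$ at the pole (see Lemma \ref{lem:energy}). This one estimate controls the overlaps, the intersections between the two ends of a geodesic, and the area growth.

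\section{The Green's function and the Poincar\'e series}
\label{sec:green}

We may assume that $\Gamma$ is non-trivial. In this section $X\notin O_G$. The letters $C$ and $c$ denote positive constants, which are absolute in Sections \ref{sec:green} and \ref{sec:div}. We write $\pi:\HH\to X$ for the projection and do not distinguish a function on $X$ from its lift. We have $e^{-d}\leq k\leq 4e^{-d}$ and
\begin{equation}
\label{eq:harnack}
P(w)\leq e^{2d(z,w)}P(z).
\end{equation}

Let $\Delta$ be the hyperbolic Laplacian and $dA$ the area. The Green's functions of $\HH$ and $X$ are
$$
g(z,w)=-\frac{1}{4\pi}\log\big(1-k(z,w)\big),\qquad G(z,w)=\sum_{\gamma\in\Gamma}g(z,\gamma w).
$$
Thus $k\leq 4\pi g$, and $g\leq Ck$ when $d$ is bounded below by a fixed constant. The function $g(z,\cdot)$ is in $L^p(\HH)$ for $1<p<\infty$. For a measure $\mu\geq 0$ on $X$, let $G\mu$ be its potential and $\mathcal I(\mu)=\int G\mu\,d\mu$ its energy. We identify a function $f$ with the measure $f\,dA$. We use the Riesz decomposition, the domination principle and the inequality $\int G\mu\,d\nu\leq(\mathcal I(\mu)\mathcal I(\nu))^{1/2}$ without further reference (see \cite{Doob}).

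\begin{definition}
Let $G_0(x,y)$ be the largest term in the series for $G(x,y)$, and let $G_1(x,y)$ be the sum of the remaining terms. We set
$$
u(x)=G_1(x,x)=\sum_{\gamma\neq 1}g(x,\gamma x).
$$
\end{definition}

For $\gamma\neq 1$, let $\alpha_\gamma(z)\in[0,\pi]$ be the angle at $z$ between the segments to $\gamma z$ and to $\gamma^{-1}z$.

\begin{lem}
\label{lem:u}
We have $cP\leq u\leq CP$ and
$$
2\pi\Delta u(z)=\sum_{\gamma\neq 1}k(z,\gamma z)\cos\alpha_\gamma(z)\leq 1 .
$$
\end{lem}

\begin{proof}
The lower bound for $u$ is clear. For the upper bound we only need to consider the elements which move $z$ by less than the Margulis constant $\epsilon_0$. They are the powers $\gamma^n$, $0<|n|\leq N$, of one element. The sequence $d_n=d(z,\gamma^nz)$ is increasing and subadditive, so $\epsilon_0\leq d_{N+1}\leq\lceil (N+1)/n\rceil d_n$. These elements therefore contribute at most $C\sum_{n\leq N}(1+\log\frac{N+1}{n})\leq CN\leq CP(z)$.

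In the unit disk $\Delta=(1-|z|^2)^2\partial\bar\partial$ and
$$
2\pi u(z)=\sum_{\gamma\neq 1}\big(\log|1-\bar z\gamma(z)|-\log|z-\gamma(z)|\big).
$$
Differentiation gives $2\pi\Delta u(0)=-\sum_{\gamma\neq1}\re\gamma'(0)$. Since $-\gamma'(0)=k(0,\gamma 0)\,\gamma(0)/\gamma^{-1}(0)$, the formula follows. Finally, $-\log(1-|z|^2)-2\pi u(z)$ is the logarithm of the capacity metric $c_\beta$ of $X$. Suita \cite{Suita} proved that $\partial\bar\partial\log c_\beta$ is $\pi$ times the Bergman kernel on the diagonal. It is therefore non-negative, which means that $2\pi\Delta u\leq1$.
\end{proof}

If $f\geq 0$ is superharmonic on $X$, its averages over the circles about $z$ in $\HH$ are at most $f(z)$. As $g(z,\cdot)^2$ is radial and integrable, we obtain
\begin{equation}
\label{eq:mean}
\int_XG_0(x,y)^2f(y)\,dA(y)\leq Cf(x).
\end{equation}
For a measure $m$ on $X$, let $\lambda(m)$ be the supremum of $\mathcal I(fm)$ over all $f\geq0$ with $\int f^2dm=1$. The inequality $2f(x)f(y)\leq f(x)^2+f(y)^2$ shows that $\lambda(m)\leq\sup Gm$.

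\begin{lem}
\label{lem:energy}
The function $G_1(x,\cdot)$ is the potential of a measure of energy at most $u(x)$. Consequently, for every measure $m$,
$$
\int_XG_1(x,y)^2\,dm(y)\leq\lambda(m)\,u(x).
$$
\end{lem}

\begin{proof}
Let $z$ be a lift of $x$. The lift of $G_1(x,\cdot)$ is
$$
\min_{\beta\in\Gamma}\ \sum_{\gamma\neq\beta}g(\gamma z,\cdot).
$$
Locally this is a minimum of finitely many superharmonic functions, so it is superharmonic. It is non-negative and at most $G(x,\cdot)$, and hence it equals $G\mu$ for some $\mu$. Then
$$
\mathcal I(\mu)=\int G_1(x,\cdot)\,d\mu\leq\int G(x,\cdot)\,d\mu=G\mu(x)=u(x).
$$
If $f\geq 0$ and $\int f^2dm=1$, then $\int fG_1(x,\cdot)\,dm\leq(\mathcal I(fm)\mathcal I(\mu))^{1/2}\leq(\lambda(m)u(x))^{1/2}$. The second assertion follows by duality.
\end{proof}

The next lemma will bound the intersections of two different rays by the self-intersections of one.

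\begin{lem}
\label{lem:square}
For every measurable $\psi:X\to[0,1]$ and every $x\in X$,
$$
\int_X\psi\,G(x,\cdot)^2\,dA\leq C+C\int_X\psi\,u\,G(x,\cdot)\,dA .
$$
\end{lem}

\begin{proof}
We may assume that $\psi$ has compact support. Let $a=2^j$, $j\in\mathbb Z$, and let $m$ be the restriction of $\psi\,dA$ to $\{a\leq G(x,\cdot)<2a\}$. Put $M=m(X)$ and $\lambda=\lambda(m)<\infty$.

The function $\min(G(x,\cdot),a)$ is a potential $G\sigma$, and $\mathcal I(\sigma)\leq G\sigma(x)=a$. Thus $aM=\int G\sigma\,dm\leq(a\lambda M)^{1/2}$, that is, $aM\leq\lambda$.

To bound $\lambda$ from above we split $G=G_0+G_1$. H\"older's inequality with exponents $3/2$ and $3$ gives $\int G_0(y,\cdot)\,dm\leq C\min(M^{1/3},M^{2/3})$ for all $y$. Lemma \ref{lem:energy} gives $\iint G_1^2\,dm\,dm\leq\lambda\int u\,dm$. Hence
$$
\lambda\leq C\min(M^{1/3},M^{2/3})+\Big(\lambda\int u\,dm\Big)^{1/2},
$$
and therefore $aM\leq C\min(M^{1/3},M^{2/3})+\int u\,dm$. It follows that either $aM\leq2\int u\,dm$ or $M\leq C\min(a^{-3/2},a^{-3})$. In both cases
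$$
a^2M\leq 2a\int u\,dm+C\min(a^{1/2},a^{-1}).
$$
Summing over $j$ proves the lemma.
\end{proof}

\begin{prop}
\label{prop:moments}
Let $\psi:X\to[0,1]$ be measurable with $G(\psi u)\leq 1$ on $X$. For every $o\in X$, the following integrals over $X\times X$ are at most $C$:
\begin{align*}
S_1&=\iint G(o,x)\psi(x)u(x)\,G(x,y)\,\psi(y)u(y),\\
S_2&=\iint G(o,x)\psi(x)\,G(x,y)^2\,\psi(y)u(y),\\
S_3&=\iint G(o,x)\psi(x)\,G(x,y)^2G_1(x,y)\,\psi(y).
\end{align*}
\end{prop}

\begin{proof}
Clearly $S_1\leq1$. In $S_2$ we use $G^2\leq2G_0^2+2G_1^2$. For the term with $G_0$, we integrate first in $x$ and apply (\ref{eq:mean}) to $f=G(o,\cdot)$. For the term with $G_1$, we integrate first in $y$ and apply Lemma \ref{lem:energy} to $m=\psi u\,dA$, which has $\lambda(m)\leq1$. Both terms are at most $C\,G(\psi u)(o)\leq C$.

In $S_3$ we use $G^2G_1\leq2G_0^2G_1+2GG_1^2$. By (\ref{eq:mean}) with $f=G_1(x,\cdot)$, the integral of $G_0^2G_1$ in $y$ is at most $Cu(x)$. Let $m=\psi G(x,\cdot)\,dA$. By the Cauchy-Schwarz inequality and Lemma \ref{lem:square},
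$$
Gm(x')=\int\psi\,G(x,\cdot)G(x',\cdot)\,dA\leq C
$$
for all $x'$. So Lemma \ref{lem:energy} gives $\int\psi\,GG_1^2\,dA(y)\leq Cu(x)$, and $S_3\leq C\,G(\psi u)(o)\leq C$.
\end{proof}

\section{Geodesics with finitely many self-intersections}

We write $(\eta,\xi)$ for the geodesic of $\HH$ with endpoints $\eta$ and $\xi$. The Liouville measure has the same null sets as the product of the Lebesgue measures on the endpoints. For a geodesic $\ell$ in $\HH$ let
$$
\Sigma(\ell)=\{\gamma\in\Gamma:\ \gamma\ell\ \text{crosses}\ \ell\ \text{transversely}\}.
$$
The projection of $\ell$ is simple when $\Sigma(\ell)$ is empty. Unless $\ell$ is one of the countably many axes, the self-intersections of its projection correspond to the pairs $\{\gamma,\gamma^{-1}\}\subset\Sigma(\ell)$.

\begin{definition}
Let $\EE\subset\partial\HH$ be the set of endpoints of the geodesic rays along which $P$ is integrable.
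\end{definition}

By (\ref{eq:harnack}), integrability depends only on the endpoint, and $P$ tends to zero along every ray that ends in $\EE$. If $X\in O_G$, then $\EE$ is empty, so in this section we again assume $X\notin O_G$.

Fix $o\in\HH$ and let $r_\xi$ be the ray from $o$ to $\xi$. Denote by $\omega(z,\cdot)$ the harmonic measure on $\partial\HH$. Recall that the set of $\xi$ for which $r_\xi$ passes within a bounded distance of $z$ has $\omega(o,\cdot)$-measure at most $Ck(o,z)$. The domain in the next lemma is a version of the sawtooth regions of the local Fatou theorem (see \cite[Chapter VII]{Stein}).

\begin{lem}
\label{lem:sawtooth}
Let $E\subset\EE$ be a Borel set on which $\int_{r_\xi}P\,ds$ is bounded, and let $\Omega=\{z:\omega(z,E)>1/2\}$. Then
$$
\int_\Omega g(o,z)P(z)\,dA<\infty\qquad\text{and}\qquad\int_\Omega g(o,z)G(o,z)\,dA<\infty .
$$
\end{lem}

By (\ref{eq:harnack}), the assumption on $E$ does not depend on the choice of $o$.

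\begin{proof}
There is an absolute constant $R$ such that, for every $z$, the set of $\xi$ for which $r_\xi$ misses the ball $B(z,R)$ has $\omega(z,\cdot)$-measure at most $1/4$. Also $\omega(z,\cdot)\leq e^{d(o,z)}\omega(o,\cdot)$. So for $z\in\Omega$, the set of $\xi\in E$ for which $r_\xi$ meets $B(z,R)$ has $\omega(o,\cdot)$-measure at least $ck(o,z)$. By Fubini's theorem and (\ref{eq:harnack}),
$$
\int_\Omega k(o,z)P(z)\,dA\leq C\int_E\Big(\int_{r_\xi}P\,ds\Big)\,\omega(o,d\xi)<\infty .
$$
Since $g(o,\cdot)$ is locally integrable, this gives the first assertion. Define $\psi:X\to[0,1]$ by
\begin{equation}
\label{eq:psi}
\psi(y)=\frac{1}{G(o,y)}\sum_{z\in\Omega\cap\pi^{-1}(y)}g(o,z).
\end{equation}
Then $\int_X\psi uG(o,\cdot)=\int_\Omega ug(o,\cdot)<\infty$ and $\int_X\psi G(o,\cdot)^2=\int_\Omega g(o,\cdot)G(o,\cdot)$. The second assertion now follows from Lemma \ref{lem:square}.
\end{proof}

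\begin{thm}
\label{thm:conv}
For almost every $(\eta,\xi)\in\EE\times\EE$ the set $\Sigma(\eta,\xi)$ is finite. If $\eta$ is a parabolic fixed point of $\Gamma$, then $\Sigma(\eta,\xi)$ is finite for almost every $\xi\in\EE$.
\end{thm}

\begin{proof}
The set $\EE$ is an increasing union of sets $E$ as in Lemma \ref{lem:sawtooth}, so we fix one of them. Let $U_\xi$ be the set of points of $\Omega$ within distance $1$ of $r_\xi$. By Fatou's theorem, for almost every $\xi\in E$ the set $U_\xi$ contains the $1$-neighborhood of $r_\xi$, except for a bounded part. Put
\begin{align*}
N_1(\xi)&=\sum_{\gamma\neq1}\mathrm{area}\{z\in U_\xi:\ \gamma z\in U_\xi,\ d(o,z)\leq d(o,\gamma z)\},\\
N_2(\eta,\xi)&=\sum_{\gamma}\mathrm{area}\{z\in U_\xi:\ \gamma z\in U_\eta\}.
\end{align*}
If $z$ is counted in $N_1(\xi)$, then $k(o,\gamma z)\leq Ck(o,z)k(z,\gamma z)$. Integration with respect to $\omega(o,\cdot)$ gives
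$$
\int N_1\leq C\int_\Omega g(o,z)P(z)\,dA,\qquad\iint N_2\leq C\int_\Omega g(o,z)G(o,z)\,dA .
$$
So $N_1$ and $N_2$ are finite almost everywhere. The area of $U_\xi\cap\gamma^{-1}U_\xi$ is at most the sum of the terms of $N_1(\xi)$ for $\gamma$ and $\gamma^{-1}$. Hence, for a typical pair in $E\times E$, only finitely many $\gamma$ carry a ball of radius $1/2$ contained in $U_\xi$ or $U_\eta$ into $U_\xi$ or $U_\eta$.

Let $\ell=(\eta,\xi)$. There is a compact segment $\ell_0\subset\ell$ such that for $p\in\ell\setminus\ell_0$ the ball $B(p,1/2)$ lies in $U_\xi$ or in $U_\eta$. For each $\gamma\in\Sigma(\ell)$ there is $p\in\ell$ with $\gamma p\in\ell$. By the above, only finitely many $\gamma$ have both points outside $\ell_0$. Suppose that one of the points is in $\ell_0$. Since $P(p)=P(\gamma p)$ and $P\to0$ at both ends of $\ell$, the other point lies in a fixed compact segment. By discreteness this also happens for only finitely many $\gamma$.

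If $\eta$ is a parabolic fixed point, then $P\to\infty$ along $\ell$ towards $\eta$. We choose $\ell_0$ so that the half-line beyond $\ell_0$ ending at $\eta$ lies in a precisely invariant horoball and has $P>1$, while $P<1$ on the half-line ending at $\xi$. No non-trivial translate of the first half-line meets either half-line. The remaining cases are treated as before.
\end{proof}

\section{Geodesics with infinitely many self-intersections}
\label{sec:div}

\begin{thm}
\label{thm:div}
Let $\eta\in\partial\HH$ be a point which is not fixed by any hyperbolic element of $\Gamma$. Then $\Sigma(\eta,\xi)$ is infinite for almost every $\xi\notin\EE$.
\end{thm}

Theorems \ref{thm:conv} and \ref{thm:div}, together with Fubini's theorem, imply Theorem \ref{thm:A}. If $X\in O_G$, then for almost every $\xi$ the rays ending at $\xi$ are dense in the unit tangent bundle of $X$, and Theorem \ref{thm:div} follows. We assume $X\notin O_G$ for the rest of the section.

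\subsection{Loops which produce crossings}
We work in the upper half-plane with $\eta=\infty$. Let $\ell_\xi$ be the vertical line over $\xi\in\mathbb R$, and let
$$
S_b(z)=\{\xi:\ |\xi-\re z|\leq b\im z\}.
$$
We say that $w$ is {\it in front of} $z$ if the segment from $z$ to $w$ makes an angle at least $1/3$ with the upward vertical at $z$. In this case $|w-\re z|\leq b_0\im z$ for an absolute constant $b_0$. Since $k(z,w)=4\im z\im w/|z-\bar w|^2$, we then have
\begin{equation}
\label{eq:front}
c\,k(z,w)\im z\leq\im w\leq C\,k(z,w)\im z .
\end{equation}

\begin{lem}
\label{lem:cross}
There are absolute constants $b$ and $R$ with the following property. If $\gamma z$ is in front of $z$ and $d(z,\gamma z)\geq R$, then $\im\gamma z<\im z$ and the set
$$
A(z,\gamma)=\{\xi\in S_b(z)\cap S_b(\gamma z):\ \gamma\in\Sigma(\ell_\xi)\}
$$
has length at least $c\,k(z,\gamma z)\im z$.
\end{lem}

\begin{proof}
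Put $w=\gamma z$ and $\xi_0=\re w$. We first choose $b\geq b_0+1$ and then take $R$ large in terms of $b$. By (\ref{eq:front}), $\im w/\im z$ is then small. So $S_b(w)\subset S_b(z)$, and $S_b(w)$ subtends a small angle at $z$. Also $\gamma\infty\neq\infty$, since otherwise $\gamma$ would be a horizontal translation.

We claim that $\infty\notin\gamma(S_b(w))$. Suppose that $\gamma\xi=\infty$ for some $\xi\in S_b(w)$. Going down, $\ell_\xi$ passes near $z$ and then near $w$, where ``near'' depends only on $b$. So $\gamma\ell_\xi$ is a vertical line which, going up, passes near $w$ and then near $\gamma^2z$. Thus both $z$ and $\gamma^2z$ are near the point which lies above $w$ at distance $d(z,w)$. For large $R$ this contradicts $d(z,\gamma^2z)\geq d(z,\gamma z)\geq R$.

The line $\ell_{\xi_0}$ passes within an absolute distance of $z$. Hence the bounded interval between $\gamma\infty$ and $\gamma\xi_0$ subtends an angle at least $\theta$ at $w$, where $\theta>0$ is absolute. Let $I$ be its middle third with respect to this angle. Then $I$ has length at least $c\im w$, and it is at angular distance at least $\theta/3$ from $\infty$. We choose $b$ in terms of $\theta$ so that $I\subset S_b(w)$.

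The arc $\gamma(S_b(w))$ contains $\gamma\xi_0$, omits $\infty$, and subtends an angle less than $\theta/3$ at $w$ when $R$ is large. So it lies on the same side of $I$ as $\gamma\xi_0$. Thus every $\xi\in I$ is strictly between $\gamma\infty$ and $\gamma\xi$, which means that $\gamma\ell_\xi$ crosses $\ell_\xi$. Hence $I\subset A(z,\gamma)$, and (\ref{eq:front}) finishes the proof.
\end{proof}

For a finite set $F\subset\Gamma$, let $E_F=\{\xi:\Sigma(\ell_\xi)\subset F\}$. We first dispose of the short loops.

\begin{lem}
\label{lem:thick}
For almost every $\xi\in E_F$ there is $t>0$ such that $d(z,\gamma z)\geq R$ whenever $\gamma\neq1$, $\xi\in S_1(z)$ and $\im z<t$.
\end{lem}

\begin{proof}
Let $\xi$ be a density point of $E_F$ which is not fixed by any $\gamma\neq1$. If the conclusion fails, there are $\gamma_n\neq1$ which move points $p_n\in\ell_\xi$, $p_n\to\xi$, by less than $R+2$. Since $\xi$ is not a fixed point, we may assume that the $\gamma_n$ are distinct. By discreteness, the displacement of $\gamma_n$ tends to infinity uniformly on compact sets.

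Descend along $\ell_\xi$ from height $1$, and let $z_n$ be the first point with $d(z_n,\gamma_nz_n)=R+2$. Then $z_n\to\xi$. The downward derivative of the displacement at $z_n$ is $-\cos\beta_+-\cos\beta_-\leq0$, where $\beta_\pm$ is the angle between the downward vertical and the segment to $\gamma_n^{\pm1}z_n$. So one of the points $\gamma_n^{\pm1}z_n$ is in front of $z_n$. For large $n$ we have $\gamma_n^{\pm1}\notin F$. Lemma \ref{lem:cross} now shows that a fixed proportion of $S_b(z_n)$ lies outside $E_F$. This contradicts the choice of $\xi$.
\end{proof}

\subsection{The choice of a weight}
It may happen that almost all loops at $z$ leave and return in nearly the same direction, and then they need not be in front of $z$. To avoid such points we introduce
$$
Y=\{x\in X:\ 2\pi\Delta u(x)\leq P(x)/2\}.
$$
Let $\Gamma(z)$ be the set of $\gamma\neq1$ for which $\gamma z$ is in front of $z$. By Lemma \ref{lem:u}, at a point over $Y$ the elements with $\cos\alpha_\gamma\leq3/4$ contribute at least $P/7$ to $P$. They have $\alpha_\gamma>2/3$, so $\gamma$ or $\gamma^{-1}$ belongs to $\Gamma(z)$. Therefore
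\begin{equation}
\label{eq:Y}
\sum_{\gamma\in\Gamma(z)}k(z,\gamma z)\geq\frac{P(z)}{14}\qquad\text{for }z\in\pi^{-1}(Y).
\end{equation}

We use two classical facts about a bounded subharmonic function $s$ on $\HH$. First, $\int g(o,\cdot)\Delta s<\infty$. Second, by Littlewood's theorem, $s$ has a limit along almost every ray from $o$, and $s$ is at most the Poisson integral of these limits (see \cite{Tsuji}). Let $B_t$ be the Brownian motion on $X$ with generator $\Delta$.

\begin{lem}
\label{lem:weight}
There are measurable functions $\psi_n:X\to[0,1]$, vanishing outside $Y$, such that $\psi_nu\leq1$, $G(\psi_nu)\leq1$ and
$$
\lim_{n\to\infty}G(\psi_nu)(z)\geq\omega(z,\partial\HH\setminus\EE)\qquad\text{for all }z\in\HH .
$$
\end{lem}

\begin{proof}
Put $v=\min(u,1)$ and $Q=v\mathbf 1_Y$. Let $Q_n$ be the restriction of $Q$ to the $n$-th set of a compact exhaustion of $X$. The function
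$$
h_n(x)=\mathbb E_x\exp\Big(-\int_0^\infty Q_n(B_t)\,dt\Big)
$$
satisfies $h_n=1-G(Q_nh_n)$. We set $\psi_n=Q_nh_n/u$. The $h_n$ decrease, locally uniformly, to a function $h\in W^{2,2}_{loc}\cap C^1$ with $0\leq h\leq1$ and $\Delta h=Qh$. It remains to prove that $h\leq\omega(\cdot,\EE)$.

By Lemma \ref{lem:u} there is an absolute $M$ such that $u\geq M$ implies $P\geq2$. Since $2\pi\Delta u\leq 1$, we get $\{u\geq M\}\subset Y$. Let $f=\varphi(u)$, where $\varphi\geq0$ is smooth, $\varphi(t)=t$ for $t\leq M$, and $\varphi$ is constant for $t\geq2M$. Where $u\leq2M$ all displacements are bounded below, so $|\nabla u|\leq Cu$. Also $|\Delta u|\leq Cu$ by Lemma \ref{lem:u}. Hence $|\nabla f|+|\Delta f|\leq Cv$ on $X$. Outside $Y$ we have $\Delta f=\Delta u\geq cv$. Therefore
$$
\Delta f\geq cv-CQ\qquad\text{on }X.
$$
Since $\Delta(h^2)\geq2|\nabla h|^2$ and $v\leq 1$, this gives
$$
\Delta(h^2f)\geq cvh^2-CQh-Cvh|\nabla h|\geq\frac c2vh^2-CQh-C|\nabla h|^2 .
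$$
So for large $C$ the bounded function $s=h^2f+C(h+h^2)$ satisfies $\Delta s\geq\frac c2vh^2$. It follows that $\int_\HH g(o,\cdot)vh^2\,dA<\infty$. In polar coordinates, we see that $vh^2$ is integrable along almost every ray from $o$.

By (\ref{eq:harnack}), $v$ is not integrable along any ray which ends outside $\EE$. So the radial limit of the subharmonic function $h$ vanishes almost everywhere outside $\EE$. Thus $h\leq\omega(\cdot,\EE)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:div}}
Suppose that the theorem is false. Then $E_F\setminus\EE$ has positive length for some finite $F$. It contains a set $E$ of positive length on which Lemma \ref{lem:thick} holds with one value of $t$. Choose a density point $\xi_0$ of $E$ which is not fixed by any $\gamma\neq1$, and take a short interval $J$ centered at $\xi_0$. We conjugate $\Gamma$ by an affine map so that $J=[-1,1]$, and we let $D$ be the half-disk over $J$. Given $\epsilon>0$, we can take the original interval so short that:
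\begin{enumerate}
\item[(i)] if $z\in D$ and $S_1(z)$ meets $E$, then $d(z,\gamma z)\geq R$ for all $\gamma\neq1$;
\item[(ii)] $\Gamma(z)\cap F=\emptyset$ for all $z\in D$;
\item[(iii)] the set $[-b-1,b+1]\setminus E$ has length at most $\epsilon$.
\end{enumerate}

Put $o=i/100$, $f=1-\omega(\cdot,J\cap E)$ and $\Omega=\{f<1/2\}$. If $\epsilon$ is small, then $f(o)\leq1/10$. We have $\Omega\subset D$. Since $\omega(z,S_1(z))=1/2$, condition (i) applies to every $z\in\Omega$.

By Lemma \ref{lem:weight}, we can choose $\psi=\psi_n$ with $G(\psi u)(o)\geq4/5$. Lift $\psi u\,dA$ to $\HH$ and restrict it to $\HH\setminus\Omega$. The potential of this measure is at most $1$, and hence at most $2f$ on $\HH\setminus\Omega$. By the domination principle it is at most $2f(o)\leq 1/5$ at $o$. Therefore $\int_\Omega g(o,\cdot)\psi u\,dA\geq3/5$. Since $\psi u\leq1$, a ball about $o$ of small absolute radius contributes at most $1/10$ to this integral. Outside this ball $g(o,z)\leq C\im z$. Thus
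\begin{equation}
\label{eq:mass}
\int_\Omega\psi(z)u(z)\im z\,dA\geq c .
\end{equation}

We count the crossings by
$$
N(\xi)=\int_\Omega\psi(z)\sum_{\gamma\in\Gamma(z)}\mathbf 1_{A(z,\gamma)}(\xi)\,dA(z).
$$
By (ii), $N$ vanishes outside $[-b-1,b+1]\setminus E$. Lemma \ref{lem:cross}, (\ref{eq:Y}) and (\ref{eq:mass}) give
\begin{equation}
\label{eq:first}
\int N\,d\xi\geq c .
\end{equation}

Next we estimate $\int N^2d\xi$. Suppose that $A(z,\gamma)$ meets $A(z',\gamma')$. By symmetry we may assume $\im z\geq\im z'$. List the points $z,\gamma z,z',\gamma'z'$ by decreasing height as $p_1=z,p_2,p_3,p_4$. They are all within a bounded distance of one vertical line, so $\im p_{j+1}\leq Ck(p_j,p_{j+1})\im p_j$. Also $\im z\leq Ck(o,z)$, because $z\in D$. Hence the length of $A(z,\gamma)\cap A(z',\gamma')$ is at most
$$
2b\im p_4\leq C\,g(o,z)\,g(z,p_2)\,g(p_2,p_3)\,g(p_3,p_4).
$$
We multiply by $\psi(z)\psi(z')$, sum over all $\gamma,\gamma'\neq1$, and integrate $z$ and $z'$ over $\HH$. There are three possible orders. In each of them we obtain one of the integrals of Proposition \ref{prop:moments}, with $x=\pi(z)$ and $y=\pi(z')$.

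For the order $z,\gamma z,z',\gamma'z'$, the sum over $\gamma'$ gives $u(y)$. The sum of $g(\gamma z,z')$ over the lifts $z'$ of $y$ gives $G(x,y)$, and the sum over $\gamma$ gives $u(x)$. The total is $S_1$.

For the order $z,z',\gamma'z',\gamma z$, the sum of $g(\gamma'z',\gamma z)$ over $\gamma$ is at most $G(x,y)$. The sum over $\gamma'$ gives $u(y)$, and the sum over the lifts of $y$ gives another factor $G(x,y)$. The total is at most $S_2$.

For the order $z,z',\gamma z,\gamma'z'$, the sum over $\gamma'$ is at most $G(x,y)$, and the sum over $\gamma\neq1$ equals $G(x,y)-g(z,z')$. Moreover
$$
\sum_{z'\in\pi^{-1}(y)}g(z,z')\big(G(x,y)-g(z,z')\big)\leq G(x,y)^2-G_0(x,y)^2\leq2G(x,y)G_1(x,y).
$$
The total is at most $2S_3$.

Proposition \ref{prop:moments} gives $\int N^2d\xi\leq C$. By (\ref{eq:first}) and the Cauchy-Schwarz inequality, the set $\{N>0\}$ has length at least an absolute constant. For small $\epsilon$ this contradicts (iii). \qed

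\section{The measure of the simple geodesics and McShane's identity}

\begin{thm}
\label{thm:equiv}
For a complete hyperbolic surface $X$, the following are equivalent:
\begin{enumerate}
\item the simple complete geodesics have zero Liouville measure;
\item almost every geodesic has infinitely many self-intersections;
\item the set $\EE$ has zero length;
\item $\int_0^\infty P(B_t)\,dt=\infty$ almost surely, from every starting point.
\end{enumerate}
If $p$ is a cusp of $X$, they are also equivalent to:
\begin{enumerate}
\item[(5)] almost every geodesic which starts at $p$ is not simple.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:div}, (3) implies (2) and (5). Clearly (2) implies (1).

Suppose that $\EE$ has positive length. By Theorem \ref{thm:conv}, the geodesics $(\eta,\xi)$ with finitely many self-intersections have positive measure. We discard the null set where $\xi\in\Gamma\eta$. Take the projection of such a geodesic, go to its first multiple point, and erase the loop between the first and the last visit to this point. After finitely many such steps we get an injective curve on $X$ with the same two ends. One of its lifts joins $\eta$ to $\gamma\xi$ for some $\gamma\in\Gamma$. Its translates are disjoint, so their endpoints are not linked, and the geodesic $(\eta,\gamma\xi)$ is simple. Since $\Gamma$ is countable and preserves null sets, (1) fails. The same argument, with $\eta$ a fixed lift of $p$, shows that (5) fails.

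It remains to compare (3) and (4), and we may assume $X\notin O_G$. The function $h(x)=\mathbb E_x\exp(-\int_0^\infty P(B_t)dt)$ is bounded and satisfies $\Delta h=Ph$. As in Lemma \ref{lem:weight}, $Ph$ is integrable along almost every ray, and so $h\leq\omega(\cdot,\EE)$. Thus (3) implies (4).

If (3) fails, take $E$ of positive length and $\Omega$ as in Lemma \ref{lem:sawtooth}, and take $o\in\Omega$. By optional stopping, the lifted Brownian motion from $o$ stays in $\Omega$ forever with probability at least $2\omega(o,E)-1>0$. The expectation of $\int_0^\infty(P\mathbf 1_\Omega)(B_t)\,dt$ is $\int_\Omega g(o,\cdot)P\,dA<\infty$. So (4) fails.
\end{proof}

We parametrize the geodesics from a cusp $p$ by a horocycle, normalized to have total length one, and quote McShane's description of the gaps (see \cite{McShane} and \cite[\S 4]{Mirzakhani}). A non-simple geodesic from $p$, followed up to its first self-intersection, determines an embedded geodesic pair of pants with cusp $p$. If the other two boundary components of a pair of pants have lengths $l_1$ and $l_2$, where a cusp has length zero, then the geodesics which determine it have measure $2/(1+e^{(l_1+l_2)/2})$. This part of McShane's argument involves one pair of pants at a time and does not use the finiteness of the area. Adding the gaps, we obtain from Theorem \ref{thm:equiv}

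\begin{cor}
\label{cor:mcshane}
Let $p$ be a cusp of a complete hyperbolic surface $X$. Then
$$
\sum\frac{1}{1+e^{(l_1+l_2)/2}}\leq\frac12 ,
$$
where the sum is over the embedded geodesic pairs of pants with cusp $p$. Equality holds if and only if $\EE$ has zero length.
\end{cor}

\section{Surfaces with at most quartic area growth}

\begin{thm}
\label{thm:growth}
Let $X$ be a complete hyperbolic surface with
$$
\int_1^\infty\frac{r^3}{V(r)}\,dr=\infty .
$$
Then almost every geodesic of $X$ has infinitely many self-intersections.
\end{thm}

\begin{proof}
Suppose not. By Theorem \ref{thm:equiv} we can take $E$ of positive length and $\Omega$ as in Lemma \ref{lem:sawtooth}, and a point $o\in\Omega$. The assumption on $V$ does not depend on the center, so we use the balls $D_r$ of radius $r$ about $\pi(o)$.

Let $\sigma$ be the distribution of the point of $\HH$ at which the Brownian motion from $o$ first leaves $\Omega$. As in the proof of Theorem \ref{thm:equiv}, its total mass is $1-c_0$ with $c_0>0$. The function $g(o,\cdot)-\int g(w,\cdot)\,d\sigma(w)$ is the Green's function of the component of $\Omega$ containing $o$, extended by zero. Summing it over the fibers of $\pi$ gives a function $f$ on $X$ with
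$$
0\leq f\leq\psi\,G(o,\cdot),\qquad\Delta f=\pi_*\sigma-\delta_{\pi(o)},
$$
where $\psi$ is defined by (\ref{eq:psi}). By Lemma \ref{lem:sawtooth}, $\int_Xf^2dA<\infty$.

Away from $\pi(o)$ the function $f$ is non-negative, locally bounded and subharmonic. Hence it lies in $W^{1,2}_{loc}$ there and satisfies Caccioppoli's inequality. Let $\chi:X\to[0,1]$ be equal to $1$ on $D_r$ and to $0$ outside $D_{2r}$, with $|\nabla\chi|\leq1/r$. Then
$$
\int_X\nabla f\cdot\nabla\chi\,dA=1-\int\chi\,d\pi_*\sigma\geq c_0 .
$$
The Cauchy-Schwarz and Caccioppoli inequalities give
$$
c_0^2\leq\frac{V(2r)}{r^2}\int_{D_{2r}\setminus D_r}|\nabla f|^2\,dA\leq\frac{C\,V(2r)}{r^4}\int_{D_{4r}\setminus D_{r/2}}f^2\,dA .
$$
Taking $r=2^j$ and summing, we get $\sum_j2^{4j}/V(2^{j+1})<\infty$. This contradicts the assumption.
\end{proof}

\section{A surface of polynomial growth with many simple geodesics}

\begin{thm}
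\label{thm:example}
There is a complete hyperbolic surface $X$ with cusps and with $V(r)=O(r^4\log^{12}r)$ whose simple complete geodesics have positive Liouville measure.
\end{thm}

The surface will be a random cover of a surface $Z\notin O_G$ whose growth is almost quadratic.

\subsection{The base surface}
Consider the subgraph of $\mathbb Z^3$ with vertex set
$$
W=\{(a_1,a_2,a_3):\ |a_3|\leq\log^2(2+|a_1|)\}.
$$
T. Lyons \cite{Lyons} proved that a wedge $\{|a_3|\leq f(|a_1|)\}$, with $f$ increasing, is transient when $\sum1/(nf(n))<\infty$. So $W$ is transient. The effective resistance from a vertex $a$ to infinity is at most $C\log^2(2+|a|)$. Indeed, one can go vertically to the plane $a_3=0$, the resistance in this plane between the resulting point and the origin is $O(\log(2+|a|))$, and the origin has finite resistance to infinity.

Dilate $W$ by the factor $3$, and take the union of the unit cubes centered at the lattice points on its edges. The boundary of this solid is a connected orientable surface tiled by squares, with at most six squares at each vertex. Replace each square by a regular ideal quadrilateral, and glue so that the midpoints of the sides match. The result is a complete hyperbolic surface $Z$ with a cusp at each vertex. The four corners of a tile belong to four different cusps.

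We fix disjoint cusp neighborhoods which cut off the corners of all tiles in the same symmetric way, and we call the rest of a tile its {\it core}. Let $x_T$ be the center of the tile $T$. Fix a tile $T_0$, and let $r(T)$ be $2$ plus the Euclidean distance between the centers of the squares of $T$ and $T_0$. There are at most $Cr^2\log^2r$ tiles with $r(T)\leq r$. A path of length $r\geq1$ from $x_{T_0}$ meets only tiles with $r(T)\leq Cr$.

\begin{lem}
\label{lem:base}
For every tile $T$ and every $w\in\HH$, the sum of $k(w,z)$ over all lifts $z$ of $x_T$ is at most $C\log^2r(T)$.
\end{lem}

\begin{proof}
We use the standard discretization of the Dirichlet integral (see Kanai \cite{Kanai}). To each vertex $a$ of $W$ assign the union of the cores of the tiles which lie on the cubes within distance $1$ of $3a$. These pieces are connected and have finitely many isometry types. Let $B$ be a closed ball of small fixed radius about $x_T$. Let $\varphi$ be a smooth compactly supported function on $Z$ with $\varphi\geq1$ on $B$ and with Dirichlet integral $\mathcal D$.

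By the Poincar\'e inequality, the averages of $\varphi$ over the pieces form a finitely supported function on $W$ with energy at most $C\mathcal D$. Its value at the piece of $T$ is at least $1-C\sqrt{\mathcal D}$. The resistance estimate gives $\mathcal D\geq c/\log^2r(T)$. So the equilibrium measure of $B$ has mass at least $c/\log^2r(T)$. Its potential at the projection of $w$ is at most $1$, and it is at least $c$ times this mass times the sum in question.
\end{proof}

\subsection{The random cover}
Let $L$ be a large number. For a side $e$ of the tiling, let $r(e)$ be the smaller of the values of $r$ on the two adjacent tiles. Let $m(e)$ be the least power of $2$ which is at least $L\,r(e)^2\log^{10}r(e)$, and let $m_T$ be the minimum of $m(e)$ over the sides of $T$.

Divide $\{0,1,2,\ldots\}$ into consecutive blocks of length $m(e)$. Let $\sigma_e$ permute each block uniformly at random, independently for all blocks and all $e$. Take copies $(T,j)$, $j\geq0$, of every tile and glue them across $e$ according to $\sigma_e$. Let $X$ be the component which contains $(T_0,0)$. It is a covering of $Z$, and therefore a complete hyperbolic surface. Each cusp of $Z$ lifts to cusps of $X$.

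Since all $m(e)$ are powers of $2$, a path which starts in $(T_0,0)$ stays in the copies with $j<\max m(e)$, where the maximum is over the sides that it crosses. So for every choice of the permutations,
$$
V(r)\leq C\,r^2\log^2r\cdot L\,r^2\log^{10}r\qquad\text{for }r\geq2 .
$$

Lift the tiling of $Z$ to $\HH$ and let $o$ be a lift of $x_{T_0}$. Let $\nu$ be the normalized Liouville measure on the geodesics which meet a small fixed ball about $o$. Almost every such geodesic $\ell$ crosses a bi-infinite sequence of tiles. We project $\ell$ to $X$, sending the tile of $o$ to $(T_0,0)$. If this projection visits no tile of $X$ twice, then it is simple.

A {\it visit} of $\ell$ to a tile $T$ of $Z$ is a crossing of a lift of $T$. Its {\it type} is the pair of sides of $T$ which it uses. Let $n_T$ be the number of visits to $T$, and let $q_T$ be the number of ordered pairs of visits to $T$ of different types.

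\begin{lem}
\label{lem:explore}
Fix $\ell$ with $n_T\leq m_T/2$ for all $T$. The probability that the projection of $\ell$ visits some tile of $X$ twice is at most $2\sum_T(n_T+q_T)/m_T$.
\end{lem}

\begin{proof}
Starting from $(T_0,0)$, we add the visits one at a time, alternately forwards and backwards, and reveal only the gluings which are used. Suppose that no tile has been repeated so far and that the next visit enters a copy of $T$ through $e$. The tile being left has been visited only once, so its gluing across $e$ is not yet revealed. Hence the new tile is uniformly distributed among the copies of $T$ in the relevant block whose side $e$ is still unglued. There are at least $m(e)-n_T\geq m_T/2$ of them.

Such a copy can have been visited already in only two ways. Either the earlier visit does not use $e$, in which case it has a different type, or it is the visit at the other end of the explored segment. Summing the conditional probabilities over all steps proves the lemma.
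\end{proof}

\noindent{\it End of the proof of Theorem \ref{thm:example}.} In what follows the constants do not depend on $L$. We group the visits to $T$ into {\it passages}. A visit which meets the core is a passage by itself. Every other visit lies in a horoball over a cusp neighborhood, and the visits in one horoball form one passage. The {\it weight} of a passage is its number of visits. All visits of a passage have the same type, because the corners of $T$ belong to different cusps.

Let $z$ and $z'$ be the centers of the first and the last lifted tile of a passage of weight $n$. They determine the passage. If $n=1$, then $z'=z$. Otherwise $z'=\tau^{\pm(n-1)}z$, where $\tau$ is the primitive parabolic element at a corner of the tile of $z$. So $k(z,z')\leq C/n^2$, and for given $n$ each of $z,z'$ determines the other up to eight choices. Call a passage {\it light} if $n\leq m_T$ and {\it heavy} otherwise. For fixed $z$, we have
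\begin{equation}
\label{eq:passages}
\sum_{z':\,n\leq m_T}n\,k(z,z')\leq C\log m_T,\qquad\sum_{z':\,n>m_T}k(z,z')\leq\frac{C}{m_T}.
\end{equation}

At most six tiles meet at a cusp. Hence, for a passage in a horoball, $z$ and $z'$ are within a bounded distance of the points where $\ell$ enters and leaves the horoball. For a passage through the core, they are within a bounded distance of a point of $\ell$ in the core. The resulting arcs of $\ell$ do not overlap, and none of them contains in its interior the point nearest to $o$.

The $\nu$-measure of the geodesics which pass near $o,p_1,\ldots,p_j$ in this order is at most $Ck(o,p_1)k(p_1,p_2)\cdots k(p_{j-1},p_j)$ for $j\leq4$. For points on opposite sides of $o$ the two bounds multiply. We apply this to the points $z,z'$ of one or of two passages, and sum using Lemma \ref{lem:base} and (\ref{eq:passages}). With $r=r(T)$, we obtain:
\begin{itemize}
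\item the $\nu$-probability of a heavy passage at $T$ is at most $C\log^2r/m_T$;
\item the expected total weight of the light passages at $T$ is at most $C\log^2r\,\log m_T$;
\item the expected sum of the products of the weights, over the pairs of distinct light passages at $T$, is at most $C\log^4r\,\log^2m_T$.
\end{itemize}
If there are no heavy passages, the last two quantities bound the expectations of $n_T$ and $q_T$. Markov's inequality bounds the probability that $n_T>m_T/2$, and Lemma \ref{lem:explore} applies on the remaining event. So the joint probability, over $\ell$ and the permutations, that some tile of $X$ is visited twice is at most
$$
C\sum_T\frac{\log^4r(T)\,\log^2m_T}{m_T}\leq\frac{C\log^2L}{L}\sum_T\frac{1}{r(T)^2\log^4r(T)}\leq\frac{C\log^2L}{L}\sum_{j\geq1}\frac1{j^2}.
$$
For large $L$ this is less than $1/2$. By Fubini's theorem, there is a choice of the permutations for which a set of geodesics of $\nu$-measure at least $1/2$ projects to simple geodesics on $X$. \qed

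\end{document}
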